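\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}

\newcommand{\be}{\begin{enumerate}[(a)]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Sht}{\mathrm{Sht}}
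\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\can}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Proportionality for moduli of shtukas]{Hirzebruch--Mumford proportionality for moduli of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split semisimple group over $\Fq$ and let $\Sht$ be a moduli stack of $G$-shtukas with minuscule modifications. Because $\Sht$ is not proper, Feng, Yun and Zhang defined its arithmetic volumes as traces on the cohomology of $\Bun_G$. We prove that these volumes are limits of Chern numbers of projective varieties. Starting from any compactification of a generically finite cover to which the universal bundles extend, Frobenius generates a tower of blow-ups, and the normalised Chern numbers along this tower converge to the arithmetic volumes.
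\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be a smooth, projective, geometrically connected curve over $\Fq$, let $G$ be a split semisimple group and let $\Bun$ be the stack of $G$-bundles on $X$. Fix dominant minuscule coweights $\mu_1,\ldots,\mu_r$ whose sum lies in the coroot lattice, and let $P_i$ be the parabolic subgroup attached to $\mu_i$. The Hecke stack $\Hk$ classifies points $x_1,\ldots,x_r$ of $X$, called \emph{legs}, together with chains of $G$-bundles
\[ \cE_0\dashrightarrow \cE_1\dashrightarrow\cdots\dashrightarrow \cE_r \]
whose $i$th arrow is a modification of type $\mu_i$ at $x_i$. Let $h_i\colon\Hk\to\Bun$ record $\cE_i$ and let $F$ denote Frobenius. A \emph{shtuka} is such a chain with an isomorphism $\cE_r\cong F(\cE_0)$. Shtukas form a smooth Deligne--Mumford stack $\Sht$ of dimension $N=r+\sum_i\dim G/P_i$, which is the function field counterpart of an integral model of a Shimura variety.

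The $i$th modification determines a $P_i$-torsor on $\Hk$. The characteristic classes of these torsors, along with the divisor classes on $X^r$, are called \emph{tautological}; see Definition \ref{Taut}. They play the part of Chern classes of automorphic vector bundles. On a compact Shimura variety, Hirzebruch \cite{Hir} showed that the resulting Chern numbers are proportional to those of the compact dual. Mumford \cite{Mum} proved the same in the non-compact case, after extending the bundles canonically to a toroidal compactification.

The stack $\Sht$ is neither proper nor of finite type, so tautological classes cannot be integrated over it. Feng, Yun and Zhang \cite{FYZ} get round this by taking the cohomological side of the Lefschetz trace formula as a definition. In Poincar\'e dual form, their \emph{arithmetic volume} of $\eta\in H^{2N}(\Hk)$ is
\begin{equation}\label{VolDef}
\vol(\eta):=q^{\dim\Bun}\sum_{n\geq0}(-1)^n\Tr\big((F^*)^{-1}\Gamma_\eta\mid H^n(\Bun)\big),\qquad \Gamma_\eta(\theta):=h_{0*}(\eta\cdot h_r^*\theta).
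\end{equation}
They express these traces in terms of higher derivatives of the zeta function $\zeta_X$. This leaves open the question that Mumford's theorem answers for Shimura varieties: are the numbers $\vol(\eta)$ intersection numbers of canonical extensions of the tautological classes across the boundary? We show that they are.

\subsection{The main result}
A \emph{model} is a projective variety $M$ with a morphism $m\colon M\to\Hk$ and a lift $u\colon U\to\Sht$ of $m$ over a dense open subset $U$. Thus the bundles and modifications extend to $M$, but the isomorphism $\cE_r\cong F(\cE_0)$ may degenerate. If $u$ is generically finite and dominates a component of $\Sht$, we say that $M$ is a model of that component.

Over $U$, the Frobenius translate of the chain begins where the chain ends. Since $h_0$ is projective, it extends uniquely to a chain beginning with $\cE_r$ on a blow-up $M_1$ of $M$. This is again a model, and repeating the construction gives a tower
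\[ \cdots\to M_2\to M_1\to M_0=M,\qquad m_j\colon M_j\to\Hk. \]

\begin{MainThm}\label{ThmA}
Suppose that on each simple factor of $G$ some $\mu_i$ is non-zero. Then $\Sht$ has finitely many components, and each of them has a model. Choose any model $(M,m,u)$ of each component. Then for every tautological class $\eta$ of degree $N$,
\[ \sum_M\frac{1}{q^{jN}\deg u}\int_{M_j}m_j^*\eta\;=\;\vol(\eta)+O\big(j^{2r}q^{-j}\big)\qquad\text{as } j\to\infty. \]
\end{MainThm}

For example, suppose that the degrees $d_a$ of the basic invariants of $G$ are distinct, and let $\eta=\eta_1\cdots\eta_r$ where $\eta_i$ is a characteristic class of the $P_i$-torsor of degree $1+\dim G/P_i$. By \cite[\S1.3]{FYZ} the limit is then
\[ \#\pi_1(G)\;q^{\dim\Bun}\;\Big(\mathfrak d_1\cdots\mathfrak d_r\prod_a\zeta_X(s_a+d_a)\Big)\Big|_{s=0}, \]
where $\mathfrak d_i$ is a first order differential operator in the $s_a$ determined by $\mu_i$ and $\eta_i$. So these $r$th derivatives are limits of Chern numbers of projective varieties.

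The same limit assigns degrees to all subvarieties of $\Sht$, proper or not.

\begin{MainThm}\label{ThmB}
Let $(M,m,u)$ be any model, of dimension $n$.
\be
\item For every tautological class $\eta$ of degree $n$, the limit
\[ \can{\eta}_M:=\lim_{j\to\infty}q^{-jn}\int_{M_j}m_j^*\eta \]
exists. It depends only on the restriction of $u$ to the generic point of $M$.
\item If the legs are constant on $M$ and $\omega$ is the determinant line bundle of Definition \ref{Det}, then $\can{\omega^n}_M\geq0$.
\ee
\end{MainThm}

We do not claim that a single model computes the volume exactly. We also do not treat level structures, non-split groups or non-minuscule coweights.

\subsection{The method}
The bundles on two models differ by a bounded multiple of the boundary divisor, and this bound stays the same all the way up the tower. Meanwhile the tautological classes grow like $q^j$. Together with a positivity estimate, this gives Theorem \ref{ThmB}.

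The limit and the trace satisfy the same Frobenius relations, and these relations determine both up to a scalar. The main difficulty is to show that the scalars agree, in other words that the boundary contributes nothing. We do this on suitable fibres of $\Sht\to X^r$, where a tautological class is represented by an infinite discrete set of points of known mass. We prove that a degenerating shtuka which stays close to this set in the tower must in fact have good reduction.

\subsection{Some related works}
The tautological classes, the volume and its evaluation are due to Feng, Yun and Zhang \cite{FYZ}. Their phantom tautological ring is the origin of the algebra in \S\S\ref{SecTaut}--\ref{SecVol}, which we prove in the form that we need. Wang and Wei \cite{WW} have extended their volume formula to arbitrary coweights.

Compactifications of stacks of shtukas are constructed in \cite{Dr}, \cite{Laf}, \cite{ND} and \cite{Comp}; see also the survey \cite{Yun}. We do not use them, although the step from $M$ to $M_1$ is close to the changes of lattice by which Drinfeld and Lafforgue study degenerations.

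Our limit is modelled on Tate's construction of canonical heights. Measuring its convergence against the boundary divisor is the idea behind the adelic line bundles of Yuan and Zhang \cite{YZ}. Burgos Gil, Kramer and K\"uhn \cite{BKK} found that a limit over compactifications is needed for the theta bundle on the universal elliptic curve. The link between proportionality constants and masses of special points in characteristic $p$ appears in the work of van der Geer \cite{vdG} and of Wedhorn and Ziegler \cite{WZ} on Shimura varieties.

\subsection{Conventions and notation}
All stacks are over an algebraic closure $k$ of $\Fq$, and varieties are integral. A stack defined over $\Fq$ has a $k$-linear Frobenius endomorphism $F$. Cohomology has coefficients in $\overline\Q_\ell\cong\mathbb C$, with Tate twists trivialised. The \emph{degree} of an algebraic class is its codimension. Line bundles are identified with their first Chern classes. We will write:
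\begin{itemize}
\item $T\subset B\subset G$ for a split maximal torus and a Borel subgroup,
\item $W$ and $W_i$ for the Weyl groups of $G$ and of the Levi factor of $P_i$,
\item $R:=\Sym(X^*(T)_\Q)$, and $f(\cE)$ for the characteristic class given by $f\in R^W$,
\item $V(\cE)$ for the vector bundle attached to a representation $V$ of $G$,
\item $\Gamma_z\subset X\times S$ for the graph of $z\colon S\to X$, and $\cE|_z$ for restriction to it,
\item $\xi_i$ for the class of a point on the $i$th factor of $X^r$, and $\xi:=\xi_1\cdots\xi_r$,
\item $\#Z:=\sum_z1/|\mathrm{Aut}(z)|$ for the mass of a groupoid $Z$, and
\item $|\Xi|\leq D$ to mean that the divisors $D+\Xi$ and $D-\Xi$ are both effective.
\end{itemize}
The stack $\Sht$ is separated, locally of finite type and smooth over $X^r$; see \cite{Var} and \cite{AH}.

\section{Background on shtukas}

\subsection{Tautological classes}\label{SecTaut}
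In suitable trivialisations near $x_i$, with $t$ an equation of $\Gamma_{x_i}$, we have $V(\cE_{i-1})=V[[t]]$ and $V(\cE_i)=t^{-\mu_i}V[[t]]$. Such a modification of $\cE_{i-1}$ is equivalent to a $P_i$-reduction of $\cE_{i-1}|_{x_i}$. Hence $\Hk\to\Bun\times X^r$ is an iterated $G/P_i$-bundle, and there are maps $\ev_i^*\colon R^{W_i}\to H^*(\Hk)$.

\begin{defn}\label{Taut}
The ring $\cT$ of \emph{tautological classes} is the $\Q$-subalgebra of $H^*(\Hk)$ generated by
\begin{enumerate}[(i)]
\item the images of the maps $\ev_i^*$,
\item the classes of divisors on $X^r$ defined over $\Fq$, and
\item the classes $f(\cE_0|_{F^ax_i})$ for $f\in R^W$, $a\geq0$ and $1\leq i\leq r$.
\end{enumerate}
Let $\fx$ be the ideal generated by the classes (ii). Let $\pt\in\cT$ be a product $\prod_i\ev_i^*\eta_i$ of homogeneous classes with $\int_{G/P_i}\eta_i=1$.
\end{defn}

\begin{lem}\label{Modif}
Let $1\leq i\leq r$ and write $\Gamma=\Gamma_{x_i}$.
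\be
\item Let $V$ be a representation on which the weights of $\mu_i$ lie in $[-a,a]$. Then $V(\cE_{i-1})(-a\Gamma)\subseteq V(\cE_i)\subseteq V(\cE_{i-1})(a\Gamma)$. The cokernel of the second inclusion has a filtration with graded pieces $\mathcal V_c\otimes\cO(c\Gamma)|_\Gamma$, for $-a<c\leq a$, where $\mathcal V_c$ is the vector bundle on $\Hk$ attached to a representation of $P_i$.
\item For $f\in R^W$, the class $f(\cE_i)-f(\cE_{i-1})\in H^*(X\times\Hk)$ is the product of $[\Gamma]$ and a polynomial in $\xi_i$ with coefficients in $\ev_i^*R^{W_i}$.
\ee
\end{lem}
\begin{proof}
(a) Filter the cokernel by the images of the sheaves $V(\cE_{i-1})(c\Gamma)$. The local description shows that $\mathcal V_c$ is attached to $V/V_{\geq c}$, where $V_{\geq c}$ is the sum of the $\mu_i$-weight spaces of weight at least $c$.

(b) The homogeneous components of the Chern characters of representations span $R^W$. Take Chern characters in (a). Then use the fact that $[\Gamma]\cdot\alpha$ depends only on $\alpha|_\Gamma$, and that $[\Gamma]|_\Gamma$ is a multiple of $\xi_i$.
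\end{proof}

\begin{defn}\label{Det}
Fix a faithful representation $V$ and a large integer $a$. The \emph{determinant line bundle} on $\Hk$ is $\omega:=\sum_i\det\big(V(\cE_{i-1})(a\Gamma_{x_i})/V(\cE_i)\big)$.
\end{defn}

Here and below, the determinant of a sheaf that is finite and flat over the base means the determinant of its direct image.

\begin{defn}\label{Jdef}
Let $J\subseteq\cT$ be the ideal generated by the \emph{Frobenius relations}
\[ f(\cE_r|_{F^{a+1}x_i})-q^df(\cE_0|_{F^ax_i}), \]
where $f\in R^W$ is homogeneous of degree $d>0$, $a\geq0$ and $1\leq i\leq r$.
\end{defn}
These classes lie in $\cT$ by Lemma \ref{Modif}(b).

\begin{lem}\label{OneDim}\hfill
\be
\item $J+\fx$ contains $f(\cE_s|_{F^ax_i})$ for all $s,a,i$ and all $f\in R^W$ of positive degree.
\item The degree $N$ part of $\cT/J$ is spanned by $\xi\cdot\pt$.
\ee
\end{lem}
\begin{proof}
(a) Let $f$ have degree $d$, and note that $d\geq2$ because $G$ is semisimple. By Lemma \ref{Modif}(b), the class in question is congruent to $\varphi_a:=f(\cE_0|_{F^ax_i})$ modulo $\fx$. In particular $\varphi_{a+1}\equiv q^d\varphi_a$ modulo $J+\fx$. Let $\chi(t)=\sum\chi_at^a\in\mathbb Z[t]$ be the characteristic polynomial of $F^*$ on $H^*(X)$. The K\"unneth formula gives $\sum\chi_a\varphi_a=0$, so $\chi(q^d)\varphi_0\equiv0$. The roots of $\chi$ have absolute value at most $q$, so $\chi(q^d)\neq0$.

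(b) By (a), $\cT/(J+\fx)$ is a quotient of the tensor product of the rings $R^{W_i}/(R^W_+)$, that is, of the rational Chow ring of $\prod_iG/P_i$. This ring has top degree $N-r$, spanned by $\pt$. Since $\fx$ is nilpotent, lifts of a homogeneous basis generate $\cT/J$ over the algebra generated by the classes (ii). That algebra has top degree $r$, spanned by $\xi$.
\end{proof}

\subsection{The arithmetic volume}\label{SecVol}

\begin{lem}\label{TraceConv}
The series (\ref{VolDef}) converges absolutely for every $\eta\in H^{2N}(\Hk)$.
\end{lem}
\begin{proof}
Both $F^*$ and $\Gamma_\eta$ preserve the cohomology of each of the finitely many components of $\Bun$. Write $f(\cE)=\sum_bb\otimes\theta_{f,b}$ for the universal bundle $\cE$. Here $f$ runs over free homogeneous generators of $R^W$, and $b$ runs over a homogeneous $F^*$-eigenbasis of $H^*(X)$ containing $1$. By \cite{HS}, the cohomology of each component is the free graded-commutative algebra on the $\theta_{f,b}$. The number of monomials in $H^n$ grows polynomially in $n$, and each is an eigenvector of $F^*$ with eigenvalue of absolute value $q^{n/2}$. It is therefore enough to bound the diagonal entries of $\Gamma_\eta$ in this basis by a polynomial in $n$.

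Call $\theta_{f,b}$ \emph{heavy} if $b\neq1$. Let $S\subseteq H^*(\Hk)$ be the subalgebra generated by $H^*(X^r)$ and the images of the $\ev_i^*$. By Lemma \ref{Modif}(b), each generator $\theta$ satisfies $h_r^*\theta=h_0^*\theta+\delta_\theta$ with $\delta_\theta\in S$, and $\delta_\theta\in\sum_i\xi_iS$ if $\theta$ is not heavy. The same lemma shows that $S$ is finite over the subalgebra generated by $H^*(X^r)$ and the classes $f(\cE_0|_{x_i})=\sum_bx_i^*b\cdot h_0^*\theta_{f,b}$. In these classes each heavy generator has a coefficient in the nilpotent ideal $H^{>0}(X^r)$. So there is a constant $c$ such that every monomial occurring in $h_{0*}(\eta S)$ has at most $c$ heavy factors.

Now expand $h_r^*$ of a monomial, replacing some of its factors $\theta$ by $\delta_\theta$. A term contributes to the diagonal entry only if at most $c$ heavy factors and at most $r$ other factors have been replaced. There are polynomially many such terms, and their contributions come from a finite set of numbers.
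\end{proof}

\begin{prop}\label{VolProps}\hfill
\be
\item $\vol$ vanishes on the degree $N$ part of $J$.
\item $\vol(\xi\cdot\pt)=\#\Bun(\Fq)$.
\ee
\end{prop}
\begin{proof}
(a) We have $(F\times F)^*f(\cE)=q^df(\cE)$ on $X\times\Bun$. So the relation in Definition \ref{Jdef} equals $\sum_b(F^{a+1}x_i)^*b\cdot(h_r^*\theta_{f,b}-h_0^*F^*\theta_{f,b})$, and it suffices to show that
\[ \vol(\eta\cdot h_r^*\theta)=\vol(\eta\cdot h_0^*F^*\theta)\qquad\text{for }\theta\in H^s(\Bun),\ \eta\in H^{2N-s}(\Hk). \]
Write $\theta$ also for multiplication by $\theta$. The trace of $(F^*)^{-1}\Gamma_\eta\circ\theta$ on $H^n$ equals the trace of $\theta\circ(F^*)^{-1}\Gamma_\eta=(F^*)^{-1}\circ F^*(\theta)\circ\Gamma_\eta$ on $H^{n+s}$. Summing over $n$ shows that the left side is $(-1)^s\vol(h_0^*F^*\theta\cdot\eta)$, which is the right side.

(b) The proportionality theorem in \cite[\S1.3]{FYZ} states that
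\[ \vol(\xi\cdot\pt)=\#\pi_1(G)\,q^{\dim\Bun}\prod_a\zeta_X(d_a). \]
This is $\#\Bun(\Fq)$ by the Tamagawa number formula; see \cite{BD} and the case $r=0$ in \cite[\S1.3]{FYZ}.
\end{proof}

\subsection{Reducible shtukas}

\begin{prop}\label{Dense}
Under the hypothesis of Theorem \ref{ThmA}, there is a quasi-compact open substack of $\Sht$ that is dense in every fibre of $\Sht\to X^r$. In particular, $\Sht$ and its fibres have finitely many components.
\end{prop}
\begin{proof}
By \cite[Theorem 2.25]{Var}, every geometric point outside a suitable quasi-compact open substack is reducible. This means that $\cE_0$ has a reduction to a maximal proper parabolic $P\supseteq B$ whose Frobenius translate is the induced reduction of $\cE_r$. It is enough to show that no generic point of a fibre is reducible.

For a reducible shtuka, the modification from $\cE_i$ back to $\cE_{i-1}$ lies in some $P$-orbit $O_i=P\cdot t^{\nu_i}$ in a minuscule Schubert variety, with $\nu_i\in W\mu_i$. Chains of $P$-bundles with these orbits form a stack which is smooth over $\Bun_P\times X^r$, via $\cE_r$ and the legs, of relative dimension $\sum\dim O_i$. Because $dF=0$, the corresponding stack of $P$-shtukas is smooth over $X^r$ of the same relative dimension.

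Let $2\rho_P$ be the sum of the roots in the unipotent radical of $P$. Frobenius preserves degrees of line bundles on $X$, so $\sum_i\langle2\rho_P,\nu_i\rangle=0$. If every $O_i$ were open, we could take every $\nu_i$ to be dominant, and this sum would be positive by our hypothesis. Hence $\sum\dim O_i<N-r$.
\end{proof}

\section{Intersection numbers on models}

\subsection{Models and their successors}
In order to split tautological classes into line bundles, we add flags to $\Hk$.

\begin{defn}
Let $z_1,\ldots,z_e$ be maps $X^r\to X$ of the form $F^ax_s$, with $z_i=x_i$ for $i\leq r$. The associated \emph{flagged Hecke stack} $\cH$ classifies points of $\Hk$ together with a $B$-reduction of the $P_i$-torsor for each $i\leq r$, and a $B$-reduction of $\cE_0|_{z_i}$ for each $i>r$.

Let $L_i(\lambda)$ be the line bundle attached to the $i$th $B$-torsor and $\lambda\in X^*(T)$. A \emph{tautological line bundle} is a sum of these and of line bundles on $X^r$ defined over $\Fq$. We write $\cT(\cH)$ for the $\Q$-algebra generated by their classes.
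\end{defn}

Any finite subset of $\cT$ pulls back into $\cT(\cH)$ for a suitable $\cH$. Every tautological line bundle $L$ is defined over $\Fq$, so $F^*L=qL$. In this subsection $\cH$ is either $\Hk$ or a flagged Hecke stack, and $\cS:=\Sht\times_\Hk\cH$.

\begin{defn}\hfill
\be
\item A \emph{model} over $\cH$ is a projective variety $M$ with an effective Cartier divisor $D$, a morphism $m\colon M\to\cH$, and a lift $u\colon U\to\cS$ of $m$ over $U:=M\setminus D$.
\item The shtuka structure identifies $h_r\circ m$ with $h_0\circ F\circ m$ over $U$, so $F\circ m$ gives a section over $U$ of the projective morphism
\[ M\times_{h_rm,\;\Bun,\;h_0}\cH\longrightarrow M. \]
The \emph{successor} $M_1$ is the closure of this section. It is a model by means of the pullback of $D$, the second projection $m_1$ and the lift $F\circ u$.
\item We write $(M_j,m_j)$ for the $j$th successor. For $\eta$ of degree $n=\dim M$, we put
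\[ I_j(M,\eta):=q^{-jn}\int_{M_j}m_j^*\eta. \]
\ee
\end{defn}

Thus $M_j\to M$ is an isomorphism over $U$, we have $m_j=F^j\circ m$ on $U$, and $h_0m_{j+1}=h_rm_j$ everywhere. We suppress pullbacks along the maps $M_{j+1}\to M_j$. A projective generically finite cover $M'\to M$ is again a model, and $I_j(M',\eta)=\deg(M'/M)\,I_j(M,\eta)$ by the projection formula. In particular we may shrink $U$ and blow up its complement freely.

\begin{lem}\label{Exist}
Let $u\colon U\to\cS$ be a morphism from a variety. After replacing $U$ by a finite cover of a dense open subset, $u$ comes from a model.
\end{lem}
\begin{proof}
By \cite{DS} we may assume that $\cE_0$ has a $B$-reduction on $X\times U$. By \cite{dJ} we may assume that $U=M\setminus D$ with $M$ smooth and projective. The induced $T$-bundle then extends to $X\times M$. Cover $X\times M$ by affine opens $O_a$ on which this extension is trivial and $D$ has an equation $s_a$. Each $O_a\setminus D$ is affine, so there the trivialisation lifts to the $B$-bundle. The transition functions are $t_{ab}n_{ab}$, where $t_{ab}$ is regular with values in $T$, and $n_{ab}$ is unipotent with poles along $D$.

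Let $\gamma$ be a strictly dominant cocharacter. Changing the trivialisations by $\gamma(s_a)$ replaces the transition functions by
\[ \gamma(s_a/s_b)\,t_{ab}\cdot\gamma(s_b)\,n_{ab}\,\gamma(s_b)^{-1}. \]
These are regular once $\gamma$ is replaced by a large multiple. So $\cE_0$ extends to $X\times M$. Finally, replace $M$ by the closure of $U$ in $M\times_\Bun\cH$.
\end{proof}

\begin{lem}\label{Flags}
Let $p\colon\cH'\to\cH$ be a map that forgets flags and let $M$ be a model over $\cH$.
\be
\item Some generically finite cover $M'$ of $M$ lifts to a model over $\cH'$, and then $I_j(M',p^*\eta)=\deg(M'/M)\,I_j(M,\eta)$.
\item There is a homogeneous $\kappa\in\cT(\cH')$ with $p_*\kappa=1$, and for any such class $I_j(M\times_\cH\cH',\kappa\cdot p^*\eta)=I_j(M,\eta)$.
\ee
\end{lem}
\begin{proof}
The map $p$ is a bundle of flag varieties, of dimension $b$ say. This gives the lift in (a) and the class $\kappa$ in (b). In (a) there are maps $M'_j\to M_j$ of degree $\deg(M'/M)$. In (b) there are maps $(M\times_\cH\cH')_j\to M_j\times_\cH\cH'$, which over $U$ are relative Frobenius maps of degree $q^{jb}$. Now apply the projection formula.
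\end{proof}

The definitions of model and successor make sense without projectivity, and the next result holds in that generality.

\begin{prop}\label{Compare}
Let $(m,u)$ and $(m',u')$ be two model structures on $(M,D)$ with $u\cong u'$. Pull back their $j$th successors to a common modification of $M$.
\be
\item For every representation $V$ there is a constant $c$, independent of $j$, such that
\[ V(\cE)(-cD)\subseteq V(\cE')\subseteq V(\cE)(cD) \]
whenever $\cE$ and $\cE'$ are corresponding bundles in the chains $m_j$ and $m'_j$.
\item If $\cH$ is flagged, then for every tautological line bundle $L$ there is a constant $c$, independent of $j$, such that $m_j^*L-m_j'^*L$ is represented by a Cartier divisor $\Xi$ with $|\Xi|\leq cD$.
\ee
\end{prop}
\begin{proof}
(a) Choose $c$ which works for the first bundles of $m$ and $m'$. The bundles $\cE$ and $\cE'$ agree with these away from a sum $\Delta$ of graphs of legs. So the rational map $V(\cE')\to V(\cE)(cD)$ is regular outside $\Delta$, and it is also regular outside $D$. Since $\Delta$ is flat over the base, local equations of $\Delta$ and $D$ form a regular sequence. Hence the map is regular everywhere. The other inclusion follows by symmetry.

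(b) Line bundles from $X^r$ have the same pullbacks under $m_j$ and $m_j'$. So we may take $L=L_i(\lambda)$ with $\lambda$ dominant. Choose $V$ with a $B$-stable line of weight $\lambda$. Then $m_j^*L$ and $m_j'^*L$ are subbundles of the restrictions of $V(\cE)$ and $V(\cE')$ to a graph, and they agree over $U$. Now apply (a).
\end{proof}

\begin{cor}\label{Frob}
The conclusions of Proposition \ref{Compare} hold for the pair of maps $m_{j+1}$ and $F\circ m_j$. In particular, for each tautological line bundle $L$,
\[ m_{j+1}^*L=q\,m_j^*L+\Xi_j\qquad\text{with }|\Xi_j|\leq cD. \]
\end{cor}
\begin{proof}
These are the $j$th successors of the model structures $m_1$ and $F\circ m$ on $M_1$, and both of those have the lift $F\circ u$.
\end{proof}

\subsection{Positivity}
Fix a model $M$ over a flagged Hecke stack $\cH$. Choose an ample line bundle $A$ on $M$ such that $A-D$ is nef. Put $\Theta:=m^*(\xi_1+\cdots+\xi_r)$ and
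\[ K_j:=q^jA+(j+1)^2q^j\Theta. \]
For numerical divisor classes, write $\alpha\preceq\beta$ if $\beta-\alpha$ is the sum of a nef class and an effective $\Q$-Cartier divisor supported on $D$. Iterating Corollary \ref{Frob} shows that for each tautological line bundle $L$ there is a constant $C$ with
\begin{equation}\label{Upper}
m_j^*L\preceq Cq^jA\qquad\text{for all }j.
\end{equation}

\begin{defn}
A sequence $(\alpha_j)$ of divisor classes on projective modifications of $M$ is \emph{moderate} if there is a constant $C$ such that each $\alpha_j$ is a difference of two nef classes $\alpha_j^\pm\preceq CK_j$.
\end{defn}

\begin{lem}\label{Estimate}
Given moderate sequences $\alpha^{(1)},\ldots,\alpha^{(n-1)}$, there is a constant $C$ with the following property. Let $Y\subseteq M$ be an $n$-dimensional subvariety not contained in $D$, let $Y'\to Y$ be a projective modification carrying the classes $\alpha_j^{(s)}$, and let $\Xi$ be a Weil divisor on $Y'$ with $|\Xi|\leq cD$. Then
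\[ \big|\Xi\cdot\alpha_j^{(1)}\cdots\alpha_j^{(n-1)}\big|\leq Cc\,\big(A\cdot K_j^{n-1}\cdot Y\big). \]
\end{lem}
\begin{proof}
After expanding the product we may assume that each $\alpha_j^{(s)}$ is nef and $\preceq CK_j$. Replace $\Xi$ by $cD$, then $D$ by $A$, and then the $\alpha_j^{(s)}$ by $CK_j$ one at a time. At each step the remaining factors are nef, so the absolute value of the intersection number does not decrease.
\end{proof}

\begin{prop}\label{Moderate}
For every tautological line bundle $L$, the sequence $(m_j^*L)$ is moderate.
\end{prop}
\begin{proof}
This is clear for line bundles from $X^r$, so let $L=L_i(\lambda)$ with $\lambda$ dominant. Choose $V$ with a $B$-stable line of weight $\lambda$, and choose $a$ as in Lemma \ref{Modif}(a) for all the $\mu_s$. Let $\cE_0$ be the first bundle of $m$. Let $\cE$ be the bundle in the chain $m_j$ that carries the $i$th flag, along the graph $\Gamma$ say. Let $\Delta$ be $a$ times the sum of the graphs of the $O(j+1)$ modifications leading from $\cE_0$ to $\cE$. On $X\times M_j$, put
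\[ Q_0:=V(\cE_0)(\Delta)/V(\cE),\qquad Q_1:=V(\cE_0)(\Delta)/V(\cE)(-\Gamma),\qquad Q_2:=Q_1/m_j^*L, \]
where $m_j^*L$ is viewed inside $V(\cE)|_\Gamma\subseteq Q_1$. Then $m_j^*L=\det Q_1-\det Q_2$. Let $Q$ be any of these three sheaves. It suffices to find $C$ such that
\begin{equation}\label{Nef}
\det Q\preceq CK_j\qquad\text{and}\qquad\det Q+C(j+1)A+C(j+1)^2q^j\Theta\ \text{ is nef.}
\end{equation}

By Lemma \ref{Modif}(a), $Q$ has a filtration with a bounded number of graded pieces for each $l\leq j$. Each piece lives on a graph. It is the pullback under $m_l$ of one of finitely many vector bundles with tautological determinant, twisted by a combination of $O(j+1)$ graphs. Hence $Q$ is finite and flat over $M_j$, of length $O(j+1)$. Moreover $\det Q$ is a sum of boundedly many classes $m_l^*L'$ for each $l\leq j$, and of $O((j+1)^2)$ classes $\pm(F^lz_s,F^{l'}z_{s'})^*\delta$ with $l,l'\leq j$, where $\delta\subset X\times X$ is the diagonal.

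Fix $\infty\in X(k)$ and $b$ such that both $\cO(\pm\delta)\otimes(\cO(b\infty)\boxtimes\cO(b\infty))$ are globally generated. Then each of the classes involving $\delta$ is $\preceq Cq^j\Theta$. Together with (\ref{Upper}), this proves the first half of (\ref{Nef}).

For some fixed $b'$, the bundle $V(\cE_0)\otimes(\cO(b'\infty)\boxtimes A^{\otimes b'})$ is globally generated. By the choice of $b$, it follows that $V(\cE_0)(\Delta)$ becomes globally generated after twisting by
\[ \cO(a'\infty)\boxtimes(b'A+\Theta'), \]
where $a'=O(j+1)$, and $\Theta'$ is a line bundle from $X^r$ such that $Cq^j\Theta-\Theta'$ is nef. So this twist of $Q$ is a quotient of a direct sum of copies of $\cO_{2\Delta+\Gamma}$.

Increase $a'$ by $\deg(2\Delta+\Gamma)+2g$, where $g$ is the genus of $X$. By Riemann--Roch, the direct image of the twist of $Q$ is now globally generated, so its determinant is nef. By the filtration, this determinant differs from $\det Q$ by the sum of $O(j+1)$ classes of the form $a'(F^lz_s)^*\infty+b'A+\Theta'$ with $l\leq j$. This proves the second half of (\ref{Nef}).
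\end{proof}

\subsection{Canonical intersection numbers}
A subvariety $Y\subseteq M$ not contained in $D$ is itself a model, and its successors $Y_j$ are its strict transforms.

\begin{prop}\label{Limit}
Let $M$ be a model over a flagged $\cH$ and let $\eta\in\cT(\cH)$ have degree $n$. Let $Y\subseteq M$ be an $n$-dimensional subvariety not contained in $D$.
\be
\item The sequence $I_j(Y,\eta)$ has a limit $\can\eta_Y$, and
\[ \big|I_j(Y,\eta)-\can\eta_Y\big|\leq C(j+1)^{2r}q^{-j}(A^n\cdot Y) \]
with $C$ independent of $j$ and $Y$.
\item If $\eta=\eta'\eta''$ with $\eta',\eta''\in\cT(\cH)$ homogeneous, then
\[ \lim_{j\to\infty}q^{-jn}\int_{Y_{j+1}}m_j^*\eta'\cdot m_{j+1}^*\eta''=q^{\deg\eta''}\can\eta_Y. \]
\item The number $\can\eta_Y$ depends only on the restriction of $u$ to the generic point of $Y$.
\ee
\end{prop}
\begin{proof}
By linearity it is enough to consider products of tautological line bundles. Take a product of $n$ classes, each of the form $m_j^*L$ or $m_{j+1}^*L$. All these sequences are moderate by Proposition \ref{Moderate}. By Corollary \ref{Frob} and Lemma \ref{Estimate}, replacing one factor $m_{j+1}^*L$ by $q\,m_j^*L$ changes the integral over $Y_{j+1}$ by at most
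\[ C\,(A\cdot K_j^{n-1}\cdot Y)\leq C'(j+1)^{2r}q^{j(n-1)}(A^n\cdot Y). \]
The last inequality holds because $\Theta^{r+1}=0$. This bounds $|I_{j+1}-I_j|$, which gives (a), and then it gives (b).

For (c), two models with the same generic point are dominated by two model structures on a single pair $(M,D)$ with isomorphic lifts. Argue in the same way, using Proposition \ref{Compare}(b) in place of Corollary \ref{Frob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Lemma \ref{Flags}(a) we may assume that $M$ is a model over a suitable flagged Hecke stack. Then (a) follows from Proposition \ref{Limit}, with error $O(j^{2r}q^{-j})$.

For (b), all classes from $X^r$ are trivial on $M$. In the proof of Proposition \ref{Moderate}, take $V$ as in Definition \ref{Det} and let $\cE$ be the first bundle of $m_j$. Then $\det Q_0=\sum_{l<j}m_l^*\omega$. By (\ref{Nef}) and Corollary \ref{Frob}, the classes
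\[ \alpha_j:=(q-1)\big(\det Q_0+C(j+1)A\big)=m_j^*\omega-m^*\omega-\sum_{l<j}\Xi_l+C(q-1)(j+1)A \]
are nef and form a moderate sequence. Lemma \ref{Estimate} and its proof show that $\alpha_j^n-(m_j^*\omega)^n=O(jq^{j(n-1)})$. Since $\alpha_j^n\geq0$, the result follows.
\end{proof}

\begin{cor}\label{KillsJ}
Let $M$ be a model over $\Hk$ or over a flagged $\cH$. Then $\can{\eta\rho}_M=0$ whenever $\rho\in J$, $\eta$ lies in $\cT$ or $\cT(\cH)$ respectively, and $\eta\rho$ has degree $\dim M$.
\end{cor}
\begin{proof}
Using Lemma \ref{Flags}(a), we may assume that all classes involved lie in $\cT(\cH)$ and that $\rho$ is one of the generators in Definition \ref{Jdef}. The chain $m_{j+1}$ starts at the end of $m_j$, and its legs are the Frobenius translates of those of $m_j$. Hence
\[ m_j^*f(\cE_r|_{F^{a+1}x_i})=m_{j+1}^*f(\cE_0|_{F^ax_i}). \]
Multiply by $m_j^*\eta$, integrate and apply Proposition \ref{Limit}(b).
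\end{proof}

\begin{defn}
Let $\cY$ be an integral closed substack of $\cS$. Choose a model $M$ whose lift $u\colon U\to\cY$ is dominant and generically finite, and put $\can\eta_\cY:=\can\eta_M/\deg u$. If $\cY$ is a finite disjoint union of integral closed substacks, take the sum over them.
\end{defn}
Such a model exists by Lemma \ref{Exist}. Any two are generically dominated by a third, so the choice does not matter.

\subsection{A criterion for good reduction}
Let $\Bun^\circ$ be a quasi-compact open substack of $\Bun$ defined over $\Fq$. Let $\cH^\circ$ and $\cS^\circ$ be its preimages under $h_0$.

\begin{prop}\label{GoodRed}
Let $M$ be a model and let $\nu$ be a discrete valuation of $k(M)$ that is trivial on $k$. Suppose that for all large $j$, the map $h_0m_j$ sends the centre of $\nu$ on $M_j$ into $\Bun^\circ$. Then there is a valued field extension $K'$ of $(k(M),\nu)$ such that $u$ extends to a morphism $\Spec\cO_{K'}\to\cS^\circ$.
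\end{prop}
\begin{proof}
Let $K$ be a complete algebraically closed extension of $(k(M),\nu)$, and let $s\in\cO_K$ be an equation of $D$. Since $\cO_K$ is perfect, $F$ is an autoequivalence of $\cH(\cO_K)$. For large $j$, put $b_j:=F^{-j}(m_j)\in\cH^\circ(\cO_K)$. Its generic fibre underlies the shtuka $u\in\cS(K)$, so over $K$ we have an isomorphism $\psi_j\colon h_r(b_j)\to Fh_0(b_j)$. Fix a faithful representation $V$. Applying $F^{-j}$ to the inclusions of Corollary \ref{Frob} shows that
\begin{equation}\label{Almost}
s^{c/q^j}\,V(\psi_j)^{\pm1}\quad\text{are defined over }\cO_K.
\end{equation}

Choose a smooth surjection $S\to\cH^\circ$ with $S$ affine of finite type, and lift each $b_j$ to $S(\cO_K)$. The scheme $S':=S\times_\cH\cS$ classifies isomorphisms $\psi\colon\cE_r\to F(\cE_0)$. The pair $(V(\psi),V(\psi)^{-1})$ embeds it as a closed subscheme of a product of two Hom schemes over $S$. Each of these is the spectrum of the symmetric algebra of a finitely generated $\cO(S)$-module. Take as coordinates on $S'$ a set of algebra generators of $\cO(S)$ together with generators of these modules. By (\ref{Almost}) we obtain points $y_j\in S'(K)$, all lying over $u$, whose coordinates have absolute value at most $|s|^{-c/q^j}$.

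Fix a non-principal ultrafilter on the indices $j$. Let $K'$ be the ring of bounded sequences in $K$, modulo those tending to zero along the ultrafilter. This is a valued field extension of $K$. Since $|s|^{-c/q^j}\to1$, the sequence $(y_j)$ defines a point $y\in S'(\cO_{K'})$.

It remains to see that the generic fibre of $y$ lies over $u$. Fix one index $i$. For each $j$ there is a $K$-point of $S'\times_\cS S'$ above $(y_i,y_j)$. Because $\cS$ is a separated Deligne--Mumford stack, $S'\times_\cS S'$ is finite over $S'\times S'$. So these points have bounded coordinates, and they define a $K'$-point above $(y_i,y)$.
\end{proof}

\section{Applications to the arithmetic volume}
From now on we assume the hypothesis of Theorem \ref{ThmA}.

\subsection{Special fibres and their special points}\label{SecSpecial}

\begin{defn}
A point $x\in X^r(k)$ is \emph{special} if its coordinates are distinct and lie in a single Frobenius orbit.
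\end{defn}

\begin{lem}\label{SpecialDense}
The special points are Zariski dense in $X^r$.
\end{lem}
\begin{proof}
For distinct $a_1,\ldots,a_r\geq0$, their closure contains the curve $C_{a_1,\ldots,a_r}:=\{(F^{a_1}y,\ldots,F^{a_r}y):y\in X\}$. As $a_r$ varies, we obtain infinitely many curves on the irreducible surface $C_{a_1,\ldots,a_{r-1}}\times X$. So the closure contains this surface. Now use induction on $r$.
\end{proof}

Fix a special point $x$ with coordinates in the orbit $v\subset X(k)$, and let $e=|v|$. Choose the flagged Hecke stack $\cH$ so that $z_1(x),\ldots,z_e(x)$ enumerate $v$. Let $\pi\colon\cB\to\Bun$ classify bundles with a $B$-reduction at each $y\in v$. It is defined over $\Fq$. Its fibre over the trivial bundle is $\Fl:=(G/B)^v$, on which $F$ permutes the factors cyclically. Put $n:=\dim\Fl$.

Because the legs are distinct, $\cE_{i-1}=\cE_0$ near $x_i$. So every fibre $\cH_{F^jx}$ is identified with $\cB$, compatibly with $F$ and in such a way that $h_0=\pi$. We write $L_y(\lambda)$ for the line bundles on $\cB$ given by the flag at $y$.

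Let $\Omega\cong\pi_1(G)$ be the group of elements of length zero in the extended affine Weyl group. It normalises the Iwahori subgroup, so the finite abelian group $\Omega^v$ acts on $\cB$ by modifications, and $F$ intertwines this action with the cyclic shift. An element $\tau=(\tau_y)$ pulls $L_y(\lambda)$ back to $L_y(w_y\lambda)$, where $\tau_y\mapsto w_y$ is a homomorphism $\Omega\to W$.

Let $\tau_{x_i}$ be the unique element of $\Omega\cap t^{-\mu_i}W$, and let $\tau_y=1$ at the other points of $v$. Then $h_r(b)=\pi(b\tau)$ on $\cH_x$. Since $\sum\mu_i$ lies in the coroot lattice, we have $\prod_y\tau_y=1$. Therefore
\begin{equation}\label{Cobound}
\tau=\sigma^{-1}F(\sigma)\qquad\text{for some }\sigma\in\Omega^v.
\end{equation}

Let $\cP:=\cB\times_\Bun\cB$ and let $\Delta\subset\cP$ be the diagonal. The fibre $\cS_x$ is smooth of dimension $n$, and the shtuka structure defines a map
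\[ g\colon\cS_x\to\cP,\qquad b\mapsto(b\tau,Fb). \]
Put $Z:=g^{-1}(\Delta)$. As for any flag bundle, $[\Delta]$ is a universal polynomial over $\Q$ in the classes $L_y(\lambda)$ of the two factors. Applying $\tau^*$ to the first set of variables and $F^*$ to the second gives a polynomial $\zeta\in\cT(\cH)$ of degree $n$.

\begin{lem}\label{Mass}\hfill
\be
\item $Z$ is reduced of dimension zero, and $\#Z=\#\Bun(\Fq)\cdot\#\Fl(\Fq)$.
\item $\int_\Fl\zeta=\#\Fl(\Fq)$.
\ee
\end{lem}
\begin{proof}
(a) $Z$ classifies points $b$ of $\cB$ with an isomorphism $b\tau\cong Fb$. By (\ref{Cobound}), the map $b\mapsto b\sigma^{-1}$ identifies $Z$ with the stack of fixed points of $F$, which is the discrete groupoid $\cB(\Fq)$. By Lang's theorem every fibre of $\pi$ over an $\Fq$-point is isomorphic to $\Fl$.

(b) The elements $w_y$ induce an automorphism $w$ of $H^*(\Fl)$. It acts on the top degree by $\prod_y\mathrm{sgn}(w_y)=1$. Write the class of the diagonal of $\Fl$ as $\sum\beta^\vee\otimes\beta$ using dual bases. Then
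\[ \int_\Fl\zeta=\sum\int_\Fl w\beta^\vee\cdot F^*\beta=\Tr\big(w^{-1}F^*\mid H^*(\Fl)\big). \]
By (\ref{Cobound}), $w^{-1}F^*$ is conjugate to $F^*$, whose trace is $\#\Fl(\Fq)$.
\end{proof}

\subsection{The boundary does not contribute}
We keep the notation of \S\ref{SecSpecial}. Fix a component $\cY$ of $\cS_x$ and a model $M$ whose lift $u\colon U\to\cY$ is dominant and generically finite. Shrink $U$ so that $u(U)$ misses $Z$. The legs are constant on $M$, so $K_j=q^jA$. There are morphisms
\[ g_j:=(m_j\cdot F^j(\tau),\,m_{j+1})\colon M_{j+1}\to\cP, \]
and $g_j=F^j\circ g\circ u$ over $U$. Let $\fa_j$ be the ideal of $g_j^{-1}(\Delta)$. Let $E_j$ be the Cartier divisor that it defines on its blow-up; this divisor is supported on $D$.

\begin{lem}\label{Ideal}\hfill
\be
\item The sequence $(E_j)$ is moderate.
\item There is a constant $c$ such that $|E_{j+1}-qE_j|\leq cD$ for all $j$, on a common modification.
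\item Let $M^\circ$ be a variety with a dominant generically finite map to $M$, and suppose that $u$ extends to $u^\circ\colon M^\circ\to\cY$. Suppose also that $E:=(u^\circ)^{-1}(Z)$ is a Cartier divisor. Then over $M^\circ$ we have $|E_j-q^jE|\leq c'D$, with $c'$ independent of $j$.
\ee
\end{lem}
\begin{proof}
Choose $V$ with a $B$-stable line of weight $\lambda$ such that $G/B\to\mathbb P(V)$ is a closed immersion. The two flags at $y$ give line subbundles $L_y(\lambda)$ and $L'_y(\lambda)$ of $V(\cE)|_y$ on $\cP$. The ideal of $\Delta$ is the image of
\begin{equation}\label{Wedge}
\bigoplus_{y\in v}L_y(\lambda)\otimes L'_y(\lambda)\otimes\big({\textstyle\bigwedge^2}V(\cE)|_y\big)^\vee\longrightarrow\cO_\cP.
\end{equation}

(a) The pullback of the source of (\ref{Wedge}) under $g_j$ is filtered by line bundles $m_j^*L+m_{j+1}^*L'$, with $L$ and $L'$ in a fixed finite set of tautological line bundles. By Proposition \ref{Moderate} there are nef classes $\alpha_j\preceq CK_j$ such that all of these become nef after adding $\alpha_j$. Extensions and quotients of nef vector bundles are nef, so $\alpha_j-E_j$ is nef. Clearly $\alpha_j-E_j\preceq CK_j$.

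(b) Suppose that two maps to $\cP$ are isomorphic outside $D$, and that their bundles $V(\cE)$ satisfy the inclusions in Proposition \ref{Compare}(a). Then so do their line subbundles. By (\ref{Wedge}), each of the two pullbacks of the ideal of $\Delta$ contains the product of the other with $\cO(-4cD)$. Apply this to $g_{j+1}$ and $F\circ g_j$, using Corollary \ref{Frob}. Since $\Delta$ is defined over $\Fq$, the second map pulls it back to $qE_j$.

(c) Argue in the same way with $g_j$ and $F^j\circ g\circ u^\circ$. Here Proposition \ref{Compare}(a) is applied to the two model structures on $M^\circ$ given by $m$ and by $u^\circ$.
\end{proof}

\begin{lem}\label{Threshold}
Let $\varepsilon>0$. There is an integer $j_0$ and a quasi-compact open substack $\cY^\circ\subseteq\cY$ with the following property. Let $\nu$ be a discrete valuation of $k(M)$, trivial on $k$, such that
\[ \nu(\fa_j)>\varepsilon q^j\nu(D)\qquad\text{for some }j\geq j_0. \]
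Then $u$ extends to $\Spec\cO_{K'}\to\cY^\circ$ for some valued field extension $K'$ of $(k(M),\nu)$.
\end{lem}
\begin{proof}
Take $c$ as in Lemma \ref{Ideal}(b) and choose $j_0$ with $cq^{-j_0}\leq\varepsilon$. For every $l\geq j_0$ we have
\[ \big|q^{-l}\nu(\fa_l)-q^{-j}\nu(\fa_j)\big|\leq cq^{-j_0}\nu(D)\leq\varepsilon\,\nu(D), \]
so $\nu(\fa_l)>0$. This says that $m_{l+1}\cong m_l\cdot F^l(\tau)$ at the centre of $\nu$. Hence for every $l\geq j_0$, the map $m_l$ sends the centre of $\nu$ into $m_{j_0}(M_{j_0})\cdot\Omega^v$. This is a quasi-compact subset of $\cB$ that does not depend on $\nu$. Choose $\Bun^\circ$ containing its image, put $\cY^\circ:=\cY\cap\cS^\circ$, and apply Proposition \ref{GoodRed}.
\end{proof}

\begin{thm}\label{Count}
We have $\can\zeta_\cY=\#(Z\cap\cY)$.
\end{thm}
\begin{proof}
The normal bundle of $\Delta$ is the restriction of the relative tangent bundle $\mathcal N$ of the first factor $\cB\to\Bun$. This bundle is filtered by line bundles $L_y(\alpha)$ with $\alpha$ a root. The key formula for the blow-up of $\cP$ along $\Delta$ \cite[Proposition 6.7(a)]{Ful} gives
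\[ g_j^*[\Delta]=E_j\cdot\Phi_j,\qquad\text{where }\ \Phi_j:=\sum_{s=0}^{n-1}c_{n-1-s}(g_j^*\mathcal N)(-E_j)^s. \]
By Proposition \ref{Moderate} and Lemma \ref{Ideal}(a), $\Phi_j$ is a fixed polynomial of degree $n-1$ in moderate sequences. Let $j$ tend to infinity through multiples of $e$, so that $F^jx=x$ and $F^j(\tau)=\tau$. Then Proposition \ref{Limit}(b) gives
\begin{equation}\label{ZetaLim}
\can\zeta_\cY=\lim_j\frac{E_j\cdot\Phi_j}{q^{jn}\deg u}.
\end{equation}

Fix $\varepsilon>0$. Let $\cY^\circ$ be any non-empty quasi-compact open substack of $\cY$ containing the one given by Lemma \ref{Threshold}. By Chow's lemma for Deligne--Mumford stacks \cite[\S16.6]{LMB}, there is a normal projective generically finite cover $M'\to M$ and an open subset $M^\circ\subseteq M'$ on which $u$ extends to a proper morphism $u^\circ\colon M^\circ\to\cY^\circ$. After a normalised blow-up we may assume that $E:=(u^\circ)^{-1}(Z)$ is Cartier. Its support is proper because $Z\cap\cY^\circ$ is finite, so $E$ is a Cartier divisor on $M'$. Since $\cY$ is smooth and $Z$ is reduced,
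\begin{equation}\label{Mult}
(-1)^{n-1}E^n=\deg(u^\circ)\cdot\#(Z\cap\cY^\circ).
\end{equation}
We now compute (\ref{ZetaLim}) on the normalised blow-up of $\fa_j$ in $M'_{j+1}$, in two steps.

\emph{Step 1: replacing the first factor $E_j$ by $q^jE$.} Consider the multiplicity of $E_j-q^jE$ along a prime divisor. If the divisor meets the preimage of $M^\circ$, Lemma \ref{Ideal}(c) applies. Otherwise it does not occur in $E$. Since $u^\circ$ is proper, its valuation then fails the conclusion of Lemma \ref{Threshold}. So for $j\geq j_0$ its multiplicity in $E_j$ is at most $\varepsilon q^j$ times its multiplicity in $D$. Therefore
\[ |E_j-q^jE|\leq\varepsilon q^jD\qquad\text{for all large }j. \]
Now use Lemma \ref{Estimate}, with $A$ and all the nef classes pulled back from modifications of $M$. We obtain
\[ \big|(E_j-q^jE)\cdot\Phi_j\big|\leq C\varepsilon\,q^{jn}\deg(M'/M), \]
where $C$ depends on $M$ but not on $\varepsilon$, $\cY^\circ$ or $M'$.

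\emph{Step 2: computing $E\cdot\Phi_j$.} In this step constants may depend on $M'$, and moderation is measured by an ample class on $M'$, so that $(q^jE)$ is moderate. Let $\beta_j$ be either $E_j-q^jE$ or one of the graded pieces of $g_j^*\mathcal N$. By Lemma \ref{Ideal}(c) and Proposition \ref{Compare}(b), over $M^\circ$ the class $\beta_j$ is the sum of a Cartier divisor $\Xi$ with $|\Xi|\leq c'D$ and a line bundle pulled back from $\cY^\circ$. The latter is numerically trivial on the support of $E$, which maps to finitely many points.

The support of $E$ lies over $M^\circ$, so $E\cdot\beta_j$ is numerically equal to $\overline\Xi\cdot E$, where the Weil divisor $\overline\Xi$ is the closure of $\Xi$. By Lemma \ref{Estimate}, the product of $q^jE\cdot\beta_j$ with any $n-2$ moderate sequences is therefore $O(q^{j(n-1)})$. Hence
\[ q^jE\cdot\Phi_j=(-1)^{n-1}q^{jn}E^n+O\big(q^{j(n-1)}\big). \]

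Combining the two steps with (\ref{ZetaLim}) and (\ref{Mult}) gives
\[ \big|\can\zeta_\cY-\#(Z\cap\cY^\circ)\big|\leq C\varepsilon/\deg u. \]
Let $\cY^\circ$ exhaust $\cY$, and then let $\varepsilon$ tend to zero.
\end{proof}

\begin{cor}\label{Fibre}
For every special point $x$ we have $\can\pt_{\Sht_x}=\#\Bun(\Fq)$.
\end{cor}
\begin{proof}
The stack $\cS_x$ has finitely many components by Proposition \ref{Dense}. The functional $\can{-}_{\cS_x}$ kills multiples of $\fx$ because the legs are constant, and it kills multiples of $J$ by Corollary \ref{KillsJ}. By Lemma \ref{OneDim}(a), on polynomials in the classes $L_y(\lambda)$ it therefore factors through $\bigotimes_{y\in v}R/(R^W_+)$, the rational Chow ring of $\Fl$. So it equals $c\int_\Fl$ for some real number $c$.

Summing Theorem \ref{Count} over the components gives $\can\zeta_{\cS_x}=\#Z$. By Lemma \ref{Mass} it follows that $c=\#\Bun(\Fq)$. Finally, Lemma \ref{Flags}(b) for the map $\cH\to\Hk$ gives $\can\pt_{\Sht_x}=\can{\kappa\cdot\pt}_{\cS_x}=c\int_\Fl\kappa\cdot\pt=c$.
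\end{proof}

\subsection{Proof of Theorem A}
We first pass from the special fibres to the whole stack.

\begin{prop}\label{Total}
We have $\can{\xi\cdot\pt}_\Sht=\#\Bun(\Fq)$.
\end{prop}
\begin{proof}
Choose a model $M$ of each component of $\Sht$. By Lemma \ref{Flags}(a) we may assume that it lifts to a flagged Hecke stack. After shrinking $U$, we may also assume that $u$ is finite and flat over its image, which is open in $\Sht$. Let $M_x$ denote the fibre of the leg map $M\to X^r$, regarded as a cycle, and extend $I_j$ linearly to cycles.

By Proposition \ref{Dense} and generic flatness, there is a dense open subset $O\subseteq X^r$ such that for all $x\in O(k)$:
\begin{itemize}
\item each $M$ is flat over $O$, and no component of $M_x$ lies in $D$;
\item the union of the images of the maps $u$ is dense in $\Sht_x$.
\end{itemize}
For such $x$ we have $\sum_M\can\pt_{M_x}/\deg u=\can\pt_{\Sht_x}$, and the degree $A^{N-r}\cdot M_x$ is independent of $x$. So Proposition \ref{Limit}(a) gives
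\begin{equation}\label{Uniform}
\Big|\sum_M\frac{I_j(M_x,\pt)}{\deg u}-\can\pt_{\Sht_x}\Big|\leq C(j+1)^{2r}q^{-j},
\end{equation}
with $C$ independent of both $j$ and $x$.

Now fix $j$. Over a smaller dense open subset of $X^r$, each composite $M_j\to M\to X^r$ is flat and its fibres are the strict transforms of the $M_x$. By Lemma \ref{SpecialDense} this subset contains a special point $x$. Since $m_j^*\xi=q^{jr}m^*\xi$, we have $I_j(M,\xi\cdot\pt)=I_j(M_x,\pt)$ for this $x$. Hence (\ref{Uniform}) and Corollary \ref{Fibre} give
\[ \Big|\sum_M\frac{I_j(M,\xi\cdot\pt)}{\deg u}-\#\Bun(\Fq)\Big|\leq C(j+1)^{2r}q^{-j}. \]
The result follows on letting $j$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
There are finitely many components by Proposition \ref{Dense}, and they have models by Lemma \ref{Exist}. By Proposition \ref{Limit}(a) and Lemma \ref{Flags}(a), the sum in the statement is $\can\eta_\Sht+O(j^{2r}q^{-j})$.

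The two linear functionals $\can{-}_\Sht$ and $\vol$ on the degree $N$ part of $\cT$ both vanish on $J$, by Corollary \ref{KillsJ} and Proposition \ref{VolProps}(a). They agree on $\xi\cdot\pt$, by Proposition \ref{Total} and Proposition \ref{VolProps}(b). By Lemma \ref{OneDim}(b), they are equal.
\end{proof}

\end{document}
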